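\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}

\title{Algebraic Morse theory via a quotient complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of algebraic Morse theory in the general form due to J.~Chen, Y.~Liu and G.~Zhou, including all of its explicit formulas. The sum over zigzag paths is a change of basis which exhibits the Morse complex as a quotient of the given complex. The proof needs no perturbation lemma, no induction and no multiplication of block matrices. Two supplements are included: direct proofs of the generalised killing-contractible-complexes lemma and of the fact that the Chinese algebra of rank $n$ is homologically smooth of global dimension $\frac{n(n+1)}{2}$.
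\end{abstract}

\subjclass[2010]{18G35, 16E05, 16E10}
\keywords{Algebraic Morse theory; Chinese algebra; Killing-contractible-complexes lemma; Quotient complex}

\maketitle
\tableofcontents

\section*{Introduction}

The idea of shrinking a complex by cancelling its cells in pairs was used by K.~S.~Brown and R.~Geoghegan \cite{BG}, and it became a general method with the collapsing schemes of K.~S.~Brown \cite{Brown} and the discrete Morse theory of R.~Forman \cite{Forman}. It was carried over to complexes of modules by E.~Sk\"oldberg \cite{S06}, by D.~Kozlov \cite{Kozlov}, and by M.~J\"ollenbeck and V.~Welker \cite{JW}.

J.~Chen, Y.~Liu and G.~Zhou \cite[Theorem 3.3]{CLZ} extended the main theorem of this theory to matchings which satisfy only a local finiteness hypothesis, so that cycles and infinite zigzag paths are allowed; see \cite{CX,CWZ} for recent uses. They deduce it from a generalised killing-contractible-complexes lemma, which in turn rests on the Homological Perturbation Lemma (HPL). For less general matchings there are also proofs by the HPL \cite{RS,S18}, by well-founded induction \cite{S06}, and by Gaussian elimination, either pair by pair \cite{Kozlov,Kel,Baris} or in blocks \cite{Ser}.

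This paper proves the theorem of Chen, Liu and Zhou directly. Write the complex as $X=C\oplus U\oplus D$, where $C$ is the critical part and $U$, $D$ are the upper and lower ends of the matched arrows. The sum over zigzag paths is an automorphism of the graded module $X$ which fixes $C\oplus U$ and sends $dU$ onto $D$. So the Morse complex is the quotient $X/(U\oplus dU)$, and the theorem follows from the universal property of a quotient. The objects in this argument are classical. The simplification lies in obtaining the quotient first, which makes the usual verifications unnecessary; Remarks~\ref{Rem: HPL}--\ref{Rem: Gauss} give credits and comparisons.

\medskip

The sections are arranged in the following way.

The first section recalls Morse matchings and shows that the sum over zigzag paths is invertible. The main result, Theorem~\ref{Thm: main}, is stated and proved in the second section. These two sections use no outside result.

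The last two sections are supplements, on which the main proof does not depend. In the third, the same quotient argument gives the generalised killing-contractible-complexes lemma \cite[Theorem 2.1]{CLZ}. In the fourth, we apply Theorem~\ref{Thm: main} to the normal form of Y.~Chen and J.~Qiu \cite{CQ} and recover the result on Chinese algebras \cite[Theorem 6.5]{CLZ} without any case analysis of Anick chains; see Theorem~\ref{Thm: Chinese}.

\section{Sums over zigzag paths}

In this section, we set up the notation, following \cite[Section 3]{CLZ}, and prove the only lemma needed for the main result.

Let $(X,d)$ be a chain complex of modules over a ring $R$, with a decomposition $X_n=\bigoplus_{v\in\V_n}X_v$ for each $n\in\mathbb Z$. We write $x_w$ for the components of an element $x$, and $h_{wv}:X_v\to X_w$ for those of a map $h$. The weighted quiver $Q$ has vertex set $\bigsqcup_n\V_n$ and an arrow $v\to w$ of weight $d_{wv}$ whenever $d_{wv}\neq0$.

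A \emph{partial matching} is a set $\M$ of arrows with invertible weights, no two of which share a vertex. The quiver $Q^\M$ is obtained by replacing each arrow $v\to w$ of $\M$ by a \emph{dotted} arrow $w\dashrightarrow v$ of weight $-d_{wv}^{-1}$; the other arrows are called \emph{thick}. The set $\V_n$ splits into the sources $\cU_n$ of arrows of $\M$, the targets $\cD_n$ of such arrows, and the remaining \emph{critical} vertices $\V_n^\M$. Let $U$, $D$ and $C$ be the corresponding graded submodules, and let $\pi:X=C\oplus U\oplus D\to C$ be the projection.

A \emph{zigzag path} is a nonempty path $p$ in $Q^\M$ in which the two kinds of arrows alternate, and $\varphi_p$ is the composite of its weights. Let $\Path(v,w)$ be the set of zigzag paths from $v$ to $w$. When $v$ and $w$ have the same degree, $\Path_1(v,w)$ and $\Path_2(v,w)$ consist of those whose first arrow is dotted and thick, respectively. We call $\M$ a \emph{Morse matching} if it satisfies the local finiteness hypothesis:
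\begin{itemize}
\item[(LFH)] For all $n$, $v\in\cD_n$ and $x\in X_v$, the sum $\sum_{p\in\Path_1(v,w)}\varphi_p(x)$ exists for every $w\in\V_n$ and is zero for all but finitely many $w$.
\end{itemize}

In \cite{CLZ} these sums may be finite or convergent in a norm. To treat both cases together, we let each $X_v$ carry a Hausdorff group topology for which the scalars and the weights of $Q^\M$ act continuously, and a sum means the limit of the net of its finite partial sums. Discrete topologies give the sums with finitely many nonzero terms. An existing sum can be computed by grouping its terms, as long as each group has a sum.\footnote{This is obvious for finite sums. In general, a closed neighbourhood of the total contains all partial sums over finite sets containing some finite set $F$. Being closed, it then contains the sum of any finitely many groups which cover $F$. Closed neighbourhoods form a basis in a topological group.}

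Let $t:X\to X$ and $s:X\to X$ be the maps whose components are the weights of the thick and of the dotted arrows, respectively. A \emph{step} is a dotted arrow followed by a thick arrow. There is at most one step from $v$ to $w$, and $(ts)_{wv}$ is its weight, or zero if there is none. The elements of $\Path_1(v,w)$ are the nonempty sequences of steps from $v$ to $w$, and there are none unless $v\in\cD_n$. Thus (LFH) allows us to define an $R$-linear map $\Lambda:X\to X$ by
$$\Lambda(x)=x+\sum_{w\in\V_n}\ \sum_{p\in\Path_1(v,w)}\varphi_p(x),\qquad x\in X_v,\ v\in\V_n .$$
It is the sum over all sequences of steps, the empty one included, and it is the identity on $C\oplus U$.

\begin{Lem}\label{Lem: inverse}
For a Morse matching, $\Lambda$ is a two-sided inverse of $1-ts$.
\end{Lem}

\begin{proof}
Let $x\in X_v$ and consider $(\Lambda x-x)_w=\sum_{p\in\Path_1(v,w)}\varphi_p(x)$. The paths whose first step ends at a given vertex $z$ contribute $\Lambda_{wz}((tsx)_z)$. The paths whose last step starts at $z$ contribute $(ts)_{wz}((\Lambda x)_z)$. In each case only finitely many $z$ give a nonzero contribution, and summing over $z$ yields $\Lambda-1=\Lambda ts$ and $\Lambda-1=ts\Lambda$.
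\end{proof}

\section{Algebraic Morse theory}

In this section, we prove the main result and then compare the proof with earlier ones.

Fix a Morse matching $\M$. Define $d^\M:C\to C$ and $f:C\to X$ by setting, for $v\in\V_n^\M$ and $x\in X_v$,
$$d^\M(x)=\sum_{w\in\V^\M_{n-1}}\ \sum_{p\in\Path(v,w)}\varphi_p(x),\qquad
f(x)=x+\sum_{w\in\cU_n}\ \sum_{p\in\Path_2(v,w)}\varphi_p(x).$$
Define $g:X\to C$ and $\theta:X\to X$ by $g=\pi$ and $\theta=0$ on $C\oplus U$ and, for $v\in\cD_n$ and $x\in X_v$,
$$g(x)=\sum_{w\in\V^\M_n}\ \sum_{p\in\Path_1(v,w)}\varphi_p(x),\qquad
\theta(x)=\sum_{w\in\cU_{n+1}}\ \sum_{p\in\Path(v,w)}\varphi_p(x).$$

A path counted by $\theta$ is a possibly empty sequence of steps followed by the unique dotted arrow into $w$. A path counted by $d^\M$ is a thick arrow followed by a possibly empty sequence of steps. A path counted by $f$ is a thick arrow followed by a path counted by $\theta$. For $x\in C$ the element $tx=dx$ has finitely many nonzero components, so all these sums exist, and the definitions read
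\begin{equation}\label{Eq: dictionary}
g=\pi\Lambda,\qquad \theta=s\Lambda,\qquad d^\M=gd|_C,\qquad f=(1+\theta d)|_C .
\end{equation}

\begin{Thm}[{\cite[Theorem 3.3]{CLZ}}]\label{Thm: main}
For every Morse matching $\M$ the following hold.
\begin{itemize}
\item[(a)] $(C,d^\M)$ is a complex.
\item[(b)] The maps $f$ and $g$ are chain maps, $gf=1$, and $fg=1+d\theta+\theta d$.
\item[(c)] There is an isomorphism of complexes $(X,d)\cong(C,d^\M)\oplus Y$ with $Y$ contractible.
\end{itemize}
\end{Thm}

\begin{proof}
The matched part $m=d-t$ of the differential maps $U$ isomorphically onto $D$, and $smu=-u$ for $u\in U$. Hence $du=mu+tu=(1-ts)mu$, that is, by Lemma~\ref{Lem: inverse},
\begin{equation}\label{Eq: key}
\Lambda(du)=mu\qquad(u\in U).
\end{equation}
So the automorphism $\Lambda$ fixes $C\oplus U$ and carries $dU$ onto $D$. Therefore
$$X=C\oplus Y,\qquad\text{where } Y=U\oplus dU,$$
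and $g=\pi\Lambda$ is the projection onto $C$ along $Y$.

(a) Since $d^2=0$, $Y$ is a subcomplex. The map $g$ identifies the complex $X/Y$ with $C$, and the differential becomes $gd|_C=d^\M$. Thus $(C,d^\M)$ is a complex and $g$ is a chain map.

(b) For $u\in U$ we have $\theta u=0$, and $\theta du=smu=-u$ by \eqref{Eq: key}. So the chain map $\Phi=1+d\theta+\theta d$ vanishes on $U$, and hence on $dU$. It therefore descends to a chain map from $X/Y=C$ to $X$, namely $\Phi|_C=f$. This says that $f$ is a chain map and $fg=\Phi$. Moreover $gf=1$, because $f(x)-x\in\theta(X)\subseteq U\subseteq Y$.

(c) By (b), $X$ is the direct sum of the subcomplexes $f(C)\cong(C,d^\M)$ and $\ker g=Y$. As $\theta(Y)\subseteq Y$ and $\Phi|_Y=0$, the map $-\theta$ contracts $Y$.
\end{proof}

\begin{Rem}
We have $\theta(X)\subseteq U$ and $f(C)\subseteq C\oplus U$, so $\theta^2=0$, $g\theta=0$ and $\theta f=0$. Thus $(f,g,\theta)$ is a strong deformation retract, as in \cite[Remark 3.4]{CLZ}.
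\end{Rem}

\begin{Rem}\label{Rem: HPL}
In \cite{S18,CLZ}, $t$ is the perturbation and $s$ is the homotopy. Lemma~\ref{Lem: inverse} is the assertion that the perturbation is small, and \eqref{Eq: dictionary} is the translation between operators and paths. A proof by the HPL needs both of these as well. The four paragraphs above thus replace the HPL, its proof, and the passage through \cite[Theorem 2.1]{CLZ}.

These paragraphs use only $\Lambda=(1-ts)^{-1}$ and \eqref{Eq: dictionary}. They apply unchanged to any other notion of summation for which these formulas hold. Indeed they apply to any partial matching with $1-ts$ invertible, if \eqref{Eq: dictionary} is taken as the definition of the maps.
\end{Rem}

\begin{Rem}\label{Rem: Skoldberg}
The map $\Phi$ is the projection of E.~Sk\"oldberg \cite{S06}. It goes back to the stabilised flow of R.~Forman \cite{Forman} and to the splitting homotopies of D.~W.~Barnes and L.~A.~Lambe \cite{BL}. In that approach one studies the image of $\Phi$, and further arguments along a well-founded order identify it with $C$. We use the kernel of $\Phi$ instead, which can be written down at once. This is the algebraic counterpart of the quotient complex of K.~S.~Brown \cite{Brown}.

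A well-founded order need not exist under (LFH). For instance, match the diagonal entries of the two-term complex with differential $\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$, where $c=2$ over $\mathbb Z/4$, or $c=\frac12$ over $\mathbb R$. Then (LFH) holds, although $Q^\M$ is a cycle.
\end{Rem}

\begin{Rem}\label{Rem: Gauss}
The closest earlier proofs are those by Gaussian elimination, for which see also \cite{BN}. D.~Kozlov \cite{Kozlov} splits off a contractible summand by successive changes of basis, in which lower cells are replaced by boundaries of upper cells; the idea of exchanging $D$ for $dU$ is already there. That proof, like those in \cite{Kel,Baris}, is an induction over the pairs of an acyclic matching, during which the differential must be tracked. The hexagonal lemma of F.~Sergeraert \cite{Ser} eliminates a whole invertible block at once. Block elimination changes the basis on both sides of the block and uses entries of the matrix equation $d^2=0$ to compute the neighbouring differentials. In the proof above there is a single change of basis, the path sum itself, and no transformed matrix has to be computed.

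The three-term decomposition of $X$, with $f(C)$ in place of $C$, is described by A.~Romero and F.~Sergeraert \cite{RS} as a consequence of having a strong deformation retract. We have run this implication backwards.
\end{Rem}

\section{The generalised killing-contractible-complexes lemma}

In this section, we show that the same argument removes the HPL from \cite[Theorem 2.1]{CLZ}, which extends \cite[Lemma 2.1.6]{Loday}.

\begin{Thm}
Let $X=C\oplus C'$ be a complex with differential $d=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\eta'+\eta''\end{smallmatrix}\right)$. Suppose that $(C',\eta')$ is a complex, that $\eta'\sigma+\sigma\eta'=1$ for a map $\sigma$ of degree one, and that $1+\eta''\sigma$ has an inverse $\lambda$. Put $\overline d=\alpha-\beta\sigma\lambda\gamma$ and
$$a=\begin{pmatrix}\beta\sigma\\1+\eta''\sigma\end{pmatrix},\quad
g=\begin{pmatrix}1&-\beta\sigma\lambda\end{pmatrix},\quad
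f=\begin{pmatrix}1\\-\sigma\lambda\gamma\end{pmatrix},\quad
b=\begin{pmatrix}\sigma\gamma&1+\sigma\eta''\end{pmatrix}.$$
\begin{itemize}
\item[(a)] $(C,\overline d)$ is a complex.
\item[(b)] The following are exact sequences of complexes:
$$0\to(C',\eta')\xrightarrow{a}X\xrightarrow{g}(C,\overline d)\to0,\qquad
0\to(C,\overline d)\xrightarrow{f}X\xrightarrow{b}(C',\eta')\to0.$$
\item[(c)] The maps $f$ and $g$ are mutually inverse homotopy equivalences.
\end{itemize}
\end{Thm}

\begin{proof}
Let $j:C'\to X$ be the inclusion and $q:X\to C'$ the projection. Then $a=dj\sigma+j\sigma\eta'$ and $b=\eta'\sigma q+\sigma qd$, so both are chain maps. Since $qa$ is invertible, $a$ is injective and $X=C\oplus a(C')$. Since $ga=0$, the map $g$ is the projection onto $C$ along the subcomplex $a(C')$. The quotient differential is $gd|_C=\overline d$. This gives (a) and the first sequence.

Put $\tau=-\sigma\lambda q$, so that $\tau a=-\sigma$. For $e\in\{j,a\}$ consider the chain map $\Phi_e=1+de\tau+e\tau d$. For both choices $\Phi_ea=a-de\sigma-e\sigma\eta'=0$. So $\Phi_e=f_eg$ with a chain map $f_e=\Phi_e|_C$, given by $f_e(x)=x-e\sigma\lambda\gamma(x)$. We have $f_j=f$ and $gf_a=1$. Hence $fg\sim1$ and $gf=gfgf_a\sim gf_a=1$, which is (c).

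Finally $X=f(C)\oplus C'$, the composite $bf=\sigma\gamma-\sigma(1+\eta''\sigma)\lambda\gamma$ is zero, and $bj=1+\sigma\eta''$ has the inverse $1-\sigma\lambda\eta''$. So the second sequence is exact.
\end{proof}

\section{An application to Chinese algebras}

In this section, we apply Theorem~\ref{Thm: main} directly to the bar resolution of a Chinese algebra.

The Chinese monoid of rank $n\geq1$ \cite{CEKNH} has generators $x_1,\dots,x_n$ and relations $x_ix_jx_l=x_ix_lx_j=x_jx_ix_l$ for $i\geq j\geq l$. Its monoid algebra $A$ over a field $k$ is the Chinese algebra, and it is graded by word length. Call the words $x_i$ and $x_ix_j$ with $i>j$ \emph{atoms}. There are $N=\frac{n(n+1)}2$ of them, and we order them by
$$x_1<x_2x_1<x_2<x_3x_1<x_3x_2<x_3<\cdots<x_nx_{n-1}<x_n .$$
A \emph{staircase} is a weakly increasing sequence of atoms. Let $\prec$ be the length-lexicographic order on words with $x_1\prec\cdots\prec x_n$. As in \cite{CLZ}, we start from the Gr\"obner-Shirshov basis theorem of Chen and Qiu, which we use in the following form.

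\begin{Thm}[{\cite[Section 2]{CQ}}]\label{Thm: CQ}
Each element of the Chinese monoid is represented by exactly one word which is spelled by a staircase, and this word is its least representative for $\prec$.
\end{Thm}

The \emph{height} of a sequence of atoms is the pair formed by the word it spells and its number of atoms. Heights are compared lexicographically, using $\prec$ on words. This is a well-order.

\begin{Lem}\label{Lem: height}
The staircases index a basis of $A$. If a consecutive part of a sequence of atoms is not a staircase, then replacing it by the staircase with the same product lowers the height.
\end{Lem}

\begin{proof}
Call a factor $x_ix_j$ with $i>j$ a descent. In a staircase the first letters of the atoms increase weakly, and each atom begins with its largest letter. So the descents of the word it spells are exactly its two-letter atoms. Hence the word determines the staircase, and every other factorisation of this word into atoms has more atoms. Both claims now follow from Theorem~\ref{Thm: CQ}, since $\prec$ is compatible with concatenation.
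\end{proof}

\begin{Thm}\label{Thm: Chinese}
The algebra $A$ has a free bimodule resolution $P$ in which $P_r$ has rank $\binom Nr$. It is homologically smooth, and its global dimension is $N=\frac{n(n+1)}2$.
\end{Thm}

\begin{proof}
The reduced bar resolution of $A$ is the free bimodule on the cells $[w_1|\cdots|w_r]$, where $r\geq0$ and the $w_i$ are nonempty staircases. Its differential sends such a cell to
$$w_1[w_2|\cdots|w_r]+\sum_{i=1}^{r-1}(-1)^i[w_1|\cdots|w_iw_{i+1}|\cdots|w_r]+(-1)^r[w_1|\cdots|w_{r-1}]w_r .$$
View a cell as a sequence of atoms $y_1,\dots,y_\ell$ with bars in some of the gaps. A gap with $y_i>y_{i+1}$ must contain a bar; call the other gaps \emph{free}. The two outer terms of the differential shorten the word. By Lemma~\ref{Lem: height}, each inner term either lowers the height or just erases a bar from a free gap.

Match two cells if they differ only by a bar in the first free gap. The weights of these arrows are $\pm1$, so this is a partial matching. A step inserts the bar in the first free gap, and then either lowers the height or erases a different free bar. In the latter case it ends at the source of a matched arrow, where no step begins. Each vertex has finitely many outgoing arrows, so by induction on height only finitely many sequences of steps begin at a given vertex. Thus (LFH) holds.

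The critical cells are those without free gaps, that is, the cells $[y_1|\cdots|y_r]$ with atoms $y_1>\cdots>y_r$. Theorem~\ref{Thm: main} now gives $P$. It is a finite resolution by finitely generated free bimodules, so $A$ is homologically smooth. Tensoring $P$ over $A$ with a module gives a free resolution of that module, so the global dimension is at most $N$.

All weights preserve the grading by word length, hence so does the differential of $P$. The space $k\otimes_AP_N\otimes_Ak$ is spanned by the cell containing all the atoms, while $k\otimes_AP_{N-1}\otimes_Ak$ is spanned by cells of smaller word length. The map between them is therefore zero. So $\Tor^A_N(k,k)\cong k$, and the global dimension equals $N$.
\end{proof}

\begin{Rem}
The matching used here is the collapsing scheme of K.~S.~Brown \cite{Brown}, with the atoms as generators. Two-letter generators for the Chinese monoid appear in the rewriting systems of \cite{CGM,HM}. After reversing the alphabet, the atoms are Lyndon atoms in the sense of T.~Gateva-Ivanova and G.~Fl{\o}ystad \cite{GF}. The link between the number of such atoms and the global dimension is developed there and in \cite{ZL}.
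\end{Rem}

\end{document}
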